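\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newcommand{\R}{\mathbf{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\norm}[1]{\| #1 \|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Twice separable preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debreu's separability axiom refers to a given system of coordinates. We ask when a preference that satisfies it can also be separable along directions that cut across those coordinates. For continuous preferences with at least three dimensions and no irrelevant direction, we describe every subspace of dimension two or more that is separable from a complement. On the coordinates that the two subspaces cut across, utility must be quadratic, or linear plus exponential.

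It follows that a preference that is separable in two coordinate systems has the same cardinal utility in both, and is quadratic in every coordinate that they do not share. This is an ordinal counterpart of the Darmois--Skitovich theorem. It gives an ordinal characterization of quadratic utility in which orthogonality is derived from behavior, and it says exactly when preferences identify the dimensions of a spatial model. We also obtain spherical preferences from orthogonal independence in only $n+2$ directions, and a unique factorization theorem for separability into blocks.
\end{abstract}

\maketitle

\section{Introduction}

We study preferences that are separable in more than one way, and find that only a few functional forms allow it. Consider an agent who ranks vectors in $\R^n$, and split $\R^n$ into two complementary subspaces $A$ and $B$. Say that $A$ is \emph{separable from} $B$ if
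\[
x\succeq y,\quad x-y\in A,\quad b\in B\quad\Longrightarrow\quad x+b\succeq y+b .
\]
The agent can then decide on changes within $A$ without knowing what happens in $B$.

\citet{debreu} imposes this property when $A$ and $B$ are spanned by complementary sets of coordinate axes, and obtains an additive utility $\sum_i f_i(x_i)$. \citet{CE} impose it whenever $B$ is the orthogonal complement of $A$, and obtain spherical preferences. Each result depends on a structure that the modeler supplies. In the second it is an inner product. Chambers and Echenique regard this as a drawback, and they make orthogonality endogenous only at the price of taking a cardinal utility as primitive. In the first it is the system of coordinates. Debreu's theorem does not say whether other coordinates would serve equally well, or whether they would produce a different cardinal utility.

Our main result answers these questions. Take a continuous preference that satisfies Debreu's axiom, with $n\geq3$ and no irrelevant direction. Theorem~\ref{thm:main} lists all the pairs $(A,B)$, with $\dim A\geq 2$, for which $A$ is separable from $B$. On each coordinate that is moved by both subspaces, utility must be quadratic, or the sum of a linear and an exponential function. One pair is enough for this conclusion. The subspaces need not be orthogonal, and we assume no differentiability, monotonicity, or convexity.

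When the preference is separable in an entire second coordinate system, the exponential case disappears. The two systems then deliver the same cardinal utility, and it is quadratic in every coordinate that they do not share (Theorem~\ref{thm:frames}). So quadratic preferences, with their own notion of orthogonality, are exactly those that are separable in two systems with no coordinate in common.

Here are some environments in which the results apply.

\begin{itemize}
\item Spatial choice. A voter has separable preferences over $n$ issues. Could the issues be recombined into new ones, over which she is again separable? Only issues on which her utility is quadratic can be replaced. The others are identified by her ranking of policies. If all of them can be replaced at once, and she has an ideal point, then she has the weighted Euclidean preferences of \citet{DHO}.

\item Choice under uncertainty. Coordinates are payoffs in $n$ states, and Debreu's axiom is the sure-thing principle. Let $A$ be the span of two or more traded assets, and $B$ a complementary space of background risks. The main theorem describes all the agents whose ranking of portfolios does not depend on their background risk.

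\item Social choice. Coordinates are incomes, $A$ consists of transfers, and $B$ of equal increments to everyone. A separable planner ranks transfers independently of equal increments only if her objective is $c\norm{x}^2+k\cdot x$ or $\sum_i c_ie^{\lambda x_i}+\kappa\sum_i x_i$. No symmetry among individuals is needed.

\item Goods and characteristics. Let $n$ characteristics be an invertible linear function of $n$ goods, as in \citet{lancaster}. If a consumer is separable in goods and also in characteristics, her utility is quadratic in every good that is not itself a characteristic.
\end{itemize}

Section~\ref{sec:blocks} replaces coordinates by blocks of any dimension, and shows that quadratic directions are the only obstacle to a unique finest decomposition. Section~\ref{sec:limits} examines the assumptions, and takes up the case in which $A$ is a line.

\subsection{Related literature}

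The closest paper is \citet{CE}. Their proof passes from one orthonormal basis to another by rotations that keep an axis fixed. The common axis lets them compare two additive representations by the usual uniqueness theorem. We take from them the idea of comparing representations across bases. With only two bases there is in general no common axis, and with a single extra subspace there is no second additive representation, so a different argument is required. The classical theory of \citet{leontief} and \citet{gorman} describes the separable groups of coordinates in a fixed product space, and does not cover oblique subspaces.

The cardinal version of our question is well understood. By the theorem of \citet{darmois} and \citet{skitovich}, if two linear forms in independent random variables are independent, then every variable that enters both is normal. This is the basis of identification in independent component analysis \citep{comon}, and \citet{GT} treat independent subspaces. \citet{yuan} shows that a function $\sum_j g_j(p_j\cdot x)$, with linearly independent $p_j$, identifies its non-quadratic terms. In these results the two decompositions belong to one and the same function or distribution. Here they are related by an unknown increasing transformation, and the work lies in showing that it is affine. In particular, Theorem~\ref{thm:frames} gives identification in Yuan's model, with $n\geq 3$ indices, when there is also an unknown increasing link function. Once the transformation is removed, our calculations are of a familiar kind. The commutation argument in Section~\ref{sec:proofblocks} is the one that \citet{harrison} uses for forms of higher degree.

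The functional forms in our social choice example are known from inequality measurement: see \citet{kolm}, and the characterization of absolute decomposable indices by \citet{BC}. Theorem~\ref{thm:main} shows that they govern every pair of subspaces. Finally, \citet{GMS} ask which bases make issue-by-issue voting incentive compatible when preferences come from a norm. That question concerns the separability of single directions, which we discuss in Proposition~\ref{prop:lines}.

\section{Model and main result}\label{sec:model}

\subsection{Model and notation}

Let $n\geq 3$. The set of \df{alternatives} is a product $X=X_1\times\cdots\times X_n$ of nonempty open intervals, for example $\R^n$ or $\R^n_{++}$. We call the coordinates \df{issues}, and write $e_1,\dots,e_n$ for the standard basis. A subspace \df{moves} issue $i$ if it contains a vector whose $i$th coordinate is not zero.

A preference is a binary relation $\succeq$ on $X$. Given $\R^n=A\oplus B$, we say that $A$ is \df{separable from} $B$ if
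\[
x\succeq y\iff x+b\succeq y+b
\]
whenever $x-y\in A$, $b\in B$, and the four points lie in $X$. The orthogonal independence axiom of \citet{CE} is equivalent to the separability of every subspace from its orthogonal complement.

\subsection{Axioms and main result}

We maintain four axioms.

\medskip

\textbf{Weak order:} $\succeq$ is complete and transitive.

\medskip

\textbf{Continuity:} All weak upper and lower contour sets are closed in $X$.

\medskip

\textbf{Essentiality:} For every $v\neq 0$, there are two alternatives that differ by a multiple of $v$ and are not indifferent.

\medskip

\textbf{Separability:} For every set $I$ of issues, $\spn\{e_i:i\in I\}$ is separable from $\spn\{e_i:i\notin I\}$.

\medskip

Essentiality says that the problem really has $n$ dimensions. We use Theorem~3 of \citet{debreu} in the following form. Consider a continuous weak order on a product of three or more open convex subsets of Euclidean spaces. If no factor is irrelevant, and every group of factors is separable from the rest, then the order has a continuous additive representation, which is unique up to positive affine transformations. Our axioms therefore give a continuous representation
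\[
F(x)=\sum_{i=1}^n f_i(x_i),
\]
which we call the \df{additive utility}. In terms of $F$, essentiality means that no $f_i$ is constant and at most one is affine. Otherwise the $f_i$ are arbitrary continuous functions. We omit additive constants when describing them.

\begin{theorem}\label{thm:main}
Suppose that $\succeq$ satisfies weak order, continuity, essentiality, and separability. Let $\R^n=A\oplus B$ with $\dim A\geq 2$. Then $A$ is separable from $B$ if and only if one of the following holds.
\begin{enumerate}
\item\label{it:quad} For every issue $i$ moved by both $A$ and $B$,
\[
f_i(t)=c_it^2+k_it .
\]
Summing over these issues, $\sum_i c_ia_ib_i=0$ for all $a\in A$ and $b\in B$.
\item\label{it:exp} There is a nonzero linear function $\ell:B\to\R$ such that, for every issue $i$ moved by $A$, either $f_i(t)=k_it$, or
\[
f_i(t)=c_ie^{\lambda_it}+k_it\quad\text{and}\quad \lambda_ib_i=\ell(b)\text{ for all }b\in B.
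\]
Summing over these issues, $\sum_i k_ia_i=0$ for all $a\in A$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two cases have a common form. With $\ell=0$ in the first,
\begin{equation}\label{eq:scale}
F(x+a+b)-F(x+b)=e^{\ell(b)}\,[F(x+a)-F(x)]
\end{equation}
for all $a\in A$ and $b\in B$ such that the four points lie in $X$. So if the shifts in $B$ preserve the signs of utility differences along $A$, then each of them multiplies those differences by a constant.
\end{remark}

The first consequence concerns spherical preferences. Say that \df{orthogonal independence holds in the direction} $z\neq0$ if the hyperplane $z^\perp$ is separable from $\spn\{z\}$.

\begin{corollary}\label{cor:sphere}
Let $p$ and $q$ be linearly independent vectors with no zero coordinates. Suppose that $\succeq$ satisfies weak order, continuity, and essentiality, and that orthogonal independence holds in the $n+2$ directions $e_1,\dots,e_n,p,q$. Then $\succeq$ is represented by $\norm{x-x^*}$ or by $-\norm{x-x^*}$, for some $x^*\in\R^n$.
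\end{corollary}

\citet{CE} assume orthogonal independence in all directions. (Their remaining case, linear preferences, is the one in which essentiality fails.) The direction $q$ cannot be dropped: $-\sum_i e^{-x_i}$ satisfies the other hypotheses with $p=(1,\dots,1)$.

\subsection{An ordinal approach to endogenous orthogonality}\label{sec:frames}

A \df{frame} is any basis $d_1,\dots,d_n$ of $\R^n$. Its issues are the linear functions $y_1,\dots,y_n$ defined by $x=\sum_j y_j(x)d_j$. A preference is \df{separable in the frame} if the separability axiom holds with the $d_j$ in place of the $e_i$. An issue of one frame is \df{shared} with another frame if it is a scalar multiple of one of the latter's issues. None of these notions involves an inner product.

\begin{theorem}\label{thm:frames}
Suppose that $\succeq$ satisfies weak order, continuity, essentiality, and separability, and has additive utility $F$. Then $\succeq$ is separable in a frame with issues $y_1,\dots,y_n$ if and only if the same function $F$ can be written as $\sum_j g_j(y_j(x))$. In that case, $f_i$ is a polynomial of degree at most two for every issue $x_i$ that is not shared with the frame.
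\end{theorem}

Thus Debreu's cardinal utility belongs to the preference, and does not depend on the linear coordinates used to construct it. The next result is an ordinal version of the cardinal characterization of quadratic utility in \citet[Section~2.3]{CE}.

\begin{corollary}\label{cor:quadratic}
Suppose that $X=\R^n$ and that $\succeq$ satisfies weak order, continuity, and essentiality. Then $\succeq$ is separable in two frames that share no issue if and only if it is represented by
\[
S(x,x)+k\cdot x
\]
for some symmetric bilinear form $S$ and some $k\in\R^n$. The form $S$ is unique up to a positive scalar. If $\R^n=A\oplus B$ and $\dim A\geq2$, then $A$ is separable from $B$ if and only if $S(a,b)=0$ for all $a\in A$ and $b\in B$.
\end{corollary}

The last sentence gives orthogonality a behavioral meaning: it is separability. The form $S$ may be indefinite. If there is a best alternative $x^*$, then essentiality makes $S$ negative definite, and $\succeq$ is the weighted Euclidean preference represented by $S(x-x^*,x-x^*)$.

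At the other extreme, the preference determines its frame.

\begin{corollary}\label{cor:identification}
Under the hypotheses of Theorem~\ref{thm:frames}, the standard basis is, up to order and scale, the only frame in which $\succeq$ is separable if and only if no $f_i$ is affine and at most one $f_i$ is a quadratic polynomial.
\end{corollary}

\section{On the uniqueness of separable decompositions}\label{sec:blocks}

Separability is often assumed between groups of variables, such as the bundles consumed at different dates, and not within each group. Let $X=\R^n$. A decomposition $\R^n=V_1\oplus\cdots\oplus V_m$ into nonzero \df{blocks} is \df{separating} if $m\geq3$ and every sum of blocks is separable from the sum of the others. Write $P_i$ for the projection onto $V_i$ along the other blocks. A function is \df{additive over} the decomposition if it has the form $\sum_i f_i(P_ix)$.

Here we use a local form of essentiality. A vector $v$ is \df{active} if every open ball in $X$ contains two points that differ by a multiple of $v$ and are not indifferent.

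\medskip

\textbf{Local essentiality:} Every $v\neq0$ is active.

\medskip

Every strictly convex preference has this property. Given a function $F$, let $Q$ be the subspace of its \df{quadratic directions}: the vectors $u$ such that, for every $t$, $F(x+tu)-F(x)$ is affine in $x$.

\begin{theorem}\label{thm:blocks}
Suppose that a preference on $\R^n$ satisfies weak order, continuity, and local essentiality, and has a separating decomposition.
\begin{enumerate}
\item There is a continuous representation $F$, unique up to positive affine transformations, that is additive over all separating decompositions.
\item There is a decomposition $\R^n/Q=E_1\oplus\cdots\oplus E_r$ such that the image of every block of every separating decomposition is a sum of some of the $E_s$.
\item If $Q=\{0\}$, there is a unique finest separating decomposition, and all the others are obtained by merging its blocks.
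\end{enumerate}
\end{theorem}

\section{On the role of the assumptions}\label{sec:limits}

Theorem~\ref{thm:frames} fails in the plane, even if both additive representations are assumed to exist. The identity
\[
\cosh x_1+\cosh x_2=2\cosh\frac{x_1+x_2}{2}\,\cosh\frac{x_1-x_2}{2}
\]
shows that $-\cosh x_1-\cosh x_2$ and $-\log\cosh\frac{x_1+x_2}{2}-\log\cosh\frac{x_1-x_2}{2}$ represent the same preference. The frames share no issue, neither utility is quadratic, and the two are not affinely related.

For a similar reason, Theorem~\ref{thm:blocks} requires three blocks. If $F(x)=-\sum_ie^{-x_i}$, then $-\log(-F)$ is additive over the diagonal and the hyperplane $\sum_ix_i=0$, while $F$ is not.

Theorem~\ref{thm:main} requires essentiality. If $F(x)=x_1+x_2+f(x_3)$, with $f$ continuous and strictly increasing but otherwise arbitrary, then $\spn\{e_1-e_2,e_3\}$ is separable from every complement.

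Theorem~\ref{thm:main} also requires $\dim A\geq2$. Call $v$ \df{monotone} if $t\mapsto F(x+tv)$ is strictly increasing for all $x$, or strictly decreasing for all $x$. The span of a monotone vector is separable from every complement. For most complements, this is the only new possibility.

\begin{proposition}\label{prop:lines}
Suppose that $X=\R^n$ and that $\succeq$ satisfies weak order, continuity, essentiality, and separability. Let $A=\spn\{v\}$ and $B=p^\perp$, where $p\cdot v\neq0$ and $p$ has at least three nonzero coordinates. Then $A$ is separable from $B$ if and only if $v$ is monotone or case~\ref{it:quad} of Theorem~\ref{thm:main} holds.
\end{proposition}

A voter with an ideal point has no monotone direction. For her, a single separable ballot question that combines three of the original issues already forces the quadratic case. Combining two is not enough: if $F(x)=\sum_if(x_i)$ with $f$ strictly concave, then $\spn\{e_1-e_2\}$ is separable from its orthogonal complement. We do not classify these two-issue cases.

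\section{Intuition behind Theorem~\ref{thm:main}}\label{sec:intuition}

Suppose, in this section only, that $F$ is smooth and that the denominators below do not vanish. Write $\partial_u$ for the derivative in the direction $u$. If $A$ is separable from $B$, then a shift $b\in B$ leaves unchanged the marginal rate of substitution between any two directions in $A$. So the growth rate
\[
\frac{\partial_b\partial_aF(x)}{\partial_aF(x)}=\frac{\sum_ia_ib_if_i''(x_i)}{\sum_ia_if_i'(x_i)}
\]
is the same for all $a\in A$.

Now fix an issue $i$. Since $\dim A\geq2$, we can compute the rate with a vector $a$ for which $a_i=0$, and the result does not involve $x_i$. Each issue calls for a different $a$, but the rate is common to all of them. Hence it involves no coordinate at all, and is a constant $\ell(b)$. It follows that $b_if_i''-\ell(b)f_i'$ is constant for each issue moved by $A$. The solutions are the functions in Theorem~\ref{thm:main}.

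A continuous preference may have no marginal rates of substitution anywhere. In their place, the proof asks a question about finite changes: if a change within $A$ is worth $h$ units of utility at $x$, what is it worth at $x+b$? The argument above shows that, on a small open set, the answer does not depend on $x$. Making two changes in succession then shows that the answer is linear in $h$. Finally, additivity carries this conclusion from the small set to all of $X$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Write $\Delta_uF(x)=F(x+u)-F(x)$.

\subsection{Necessity}

We check that each representation satisfies \eqref{eq:scale}, which implies that $A$ is separable from $B$. In case~\ref{it:quad},
\[
\Delta_aF(x+b)-\Delta_aF(x)=2\sum_ic_ia_ib_i=0 .
\]
In case~\ref{it:exp} the linear terms contribute $\sum_ik_ia_i=0$. Summing over the exponential terms,
\[
\Delta_aF(x+b)=\sum_ic_ie^{\lambda_ib_i}e^{\lambda_ix_i}(e^{\lambda_ia_i}-1)=e^{\ell(b)}\Delta_aF(x).
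\]

\subsection{Sufficiency}

From now on, derivatives are taken in the sense of distributions. We aim to prove that, for some linear $\ell:B\to\R$,
\begin{equation}\label{eq:pde}
\partial_a\partial_bF=\ell(b)\,\partial_aF\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
Theorem~\ref{thm:blocks} uses the same argument, so we begin with an arbitrary decomposition $\R^n=V_1\oplus\cdots\oplus V_m$, with projections $P_i$. The first lemma collects some standard facts.

\begin{lemma}\label{lem:calculus}
Let $F$ be continuous on an open convex set $O$.
\begin{enumerate}
\item[(a)] $F$ is additive over the decomposition if and only if $\partial_u\partial_wF=0$ whenever $u$ and $w$ lie in different blocks.
\item[(b)] If a distribution $T=\sum_iT_i(P_ix)$ vanishes near $x^0$, then each $T_i$ is constant near $P_ix^0$.
\item[(c)] If \eqref{eq:scale} holds for all $x$ near $x^0$ and all small $a\in A$ and $b\in B$, then \eqref{eq:pde} holds near $x^0$. If \eqref{eq:pde} holds on $O$, then \eqref{eq:scale} holds whenever its four points lie in $O$.
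\end{enumerate}
\end{lemma}

\begin{proof}
(a) Additivity clearly makes the cross derivatives vanish. Conversely, if they vanish, the gradient of $F$ along $V_i$ depends only on $P_ix$, because the fibers of $P_i$ in $O$ are convex. It is curl-free on the convex set $P_i(O)$, so it is the gradient of some $f_i$. Then $F-\sum_if_i(P_ix)$ has zero gradient and is constant. Averaging locally over the other blocks shows that each $f_i$ is a continuous function.

(b) For $u\in V_i$ we have $\partial_uT=(\partial_uT_i)(P_ix)$.

(c) For the first claim, replace $a$ and $b$ by $sa$ and $tb$, and differentiate at $s=t=0$. For the second, the parallelogram spanned by the four points lies in $O$. Near it, the mollifications $F_\varepsilon$ of $F$ are smooth solutions of \eqref{eq:pde}, so $\partial_aF_\varepsilon(x+sa+b)=e^{\ell(b)}\partial_aF_\varepsilon(x+sa)$. Integrate over $s\in[0,1]$ and let $\varepsilon\to0$.
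\end{proof}

In the next two results, $X$ may be any open convex set, and $F$ is a continuous representation of $\succeq$.

\begin{lemma}\label{lem:solve}
Let $v$ be active, and let $O\subseteq X$ be nonempty and open. There are a nonempty open set $O'\subseteq O$ and $\eta>0$ such that, for all $x\in O'$ and $|h|\leq\eta$, some $t$ satisfies $x+tv\in O$ and $\Delta_{tv}F(x)=h$.
\end{lemma}

\begin{proof}
The set $O$ contains a compact segment, parallel to $v$, whose endpoints have different utilities. Choose $x^0$ on the segment with utility strictly between them, and let $\eta>0$ be smaller than both utility gaps. For $x$ near $x^0$, the translate of the segment by $x-x^0$ lies in $O$, and both gaps still exceed $\eta$. Apply the intermediate value theorem.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:key}
Let $F$ be additive over $V_1\oplus\cdots\oplus V_m$, and let $A$ be separable from $B$. Suppose that for each $i$ there is an active vector $v^i\in A$ with $P_iv^i=0$. Then \eqref{eq:pde} holds on $X$ for some linear $\ell$.
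\end{proposition}

\begin{proof}
We use two rules, each valid when the points involved lie in $X$. By the separability of $A$ from $B$, for $a,a'\in A$ and $b\in B$,
\begin{equation}\label{eq:rule1}
\Delta_aF(x)\geq\Delta_{a'}F(x)\iff\Delta_aF(x+b)\geq\Delta_{a'}F(x+b).
\end{equation}
By additivity, for $u\in V_i$,
\begin{equation}\label{eq:rule2}
\Delta_{tv^i}F(x+u)=\Delta_{tv^i}F(x).
\end{equation}
A \emph{cell} is a set $C_1+\cdots+C_m$, where $C_i$ is an open ball in $V_i$. If a cell contains $x$, $x+u$ and $x+tv^i$, with $u\in V_i$, then it contains $x+u+tv^i$.

\medskip

\emph{Step 1: equation \eqref{eq:pde} holds on some nonempty open set.}
Choose a cell $O$ and $r>0$ such that the $r$-neighborhood of $O$ lies in $X$. Apply Lemma~\ref{lem:solve} successively to $v^1,\dots,v^m$. This gives a cell $C\subseteq O$ and $\eta>0$ such that, for all $x\in C$, $|h|\leq\eta$ and $i$, some $t$ satisfies $x+tv^i\in O$ and $\Delta_{tv^i}F(x)=h$. Apply the lemma once more, inside $C$, and reduce $\eta$ if necessary. We obtain $x^0\in C$ such that every $h\in[-\eta,\eta]$ equals $\Delta_aF(x^0)$ for some $a\in A$ with $x^0+a\in C$.

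For $x\in C$, $|h|\leq\eta$, and $b\in B$ with $\norm{b}<r$, define
\[
\sigma(x,b,h)=\Delta_aF(x+b),
\]
where $a\in A$ is any vector with $x+a\in X$, $x+a+b\in X$, and $\Delta_aF(x)=h$. Such a vector exists by the choice of $C$. By \eqref{eq:rule1}, $\sigma$ does not depend on which one is chosen, and is strictly increasing in $h$.

We claim that $\sigma$ does not depend on $x$. Let $x,x+u\in C$ with $u\in V_i$. Choose $t$ with $x+tv^i\in O$ and $\Delta_{tv^i}F(x)=h$. Then $x+u+tv^i\in O$, and $\Delta_{tv^i}F(x+u)=h$ by \eqref{eq:rule2}. So the vector $tv^i$ can be used at both points, and \eqref{eq:rule2} gives
\[
\sigma(x+u,b,h)=\Delta_{tv^i}F(x+u+b)=\Delta_{tv^i}F(x+b)=\sigma(x,b,h).
\]
Any two points of $C$ are joined by $m$ such moves, which proves the claim. Write $\sigma(b,h)$ for the common value.

Next, let $h$, $h'$ and $h+h'$ lie in $[-\eta,\eta]$. Choose $a\in A$ with $x^0+a\in C$ and $\Delta_aF(x^0)=h$. Then choose $a'\in A$ with $x^0+a+a'\in O$ and $\Delta_{a'}F(x^0+a)=h'$. Since $\Delta_{a+a'}F(x^0)=h+h'$,
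\[
\sigma(b,h+h')=\Delta_aF(x^0+b)+\Delta_{a'}F(x^0+a+b)=\sigma(b,h)+\sigma(b,h').
\]
An increasing solution of Cauchy's equation on $[-\eta,\eta]$ is linear. Hence $\sigma(b,h)=\mu(b)h$, with $\mu(b)>0$.

Fix $a\in A$ with $x^0+a\in C$ and $\Delta_aF(x^0)=\eta/2$. The formula $\mu(b)=2\Delta_aF(x^0+b)/\eta$ shows that $\mu$ is continuous and $\mu(0)=1$. For small $b,b'\in B$, we have $x^0+b\in C$ and $|\Delta_aF(x^0+b)|\leq\eta$. Therefore $\Delta_aF(x^0+b+b')=\mu(b')\Delta_aF(x^0+b)$, that is, $\mu(b+b')=\mu(b)\mu(b')$. It follows that $\mu=e^{\ell}$ near $0$, for a linear function $\ell$. So \eqref{eq:scale} holds for $x$ near $x^0$ and all small $a$ and $b$. By Lemma~\ref{lem:calculus}(c), \eqref{eq:pde} holds near $x^0$.

\medskip

\emph{Step 2: equation \eqref{eq:pde} holds on $X$.}
Keep $\ell$ fixed, and let $Z$ be the largest open subset of $X$ on which \eqref{eq:pde} holds. We show that every cell $D=D_1+\cdots+D_m\subseteq X$ that meets $Z$ is contained in $Z$. Then $Z$ is closed in $X$, and $Z=X$ by connectedness.

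Fix $i$. Choose an open ball $O$, and $r>0$, such that the $r$-neighborhood of $O$ lies in $D\cap Z$. By Lemma~\ref{lem:calculus}(c), \eqref{eq:scale} holds in that neighborhood. Let $O'$ and $\eta$ be given by Lemma~\ref{lem:solve} for $v^i$ and $O$. Fix $x^*\in O'$, and take any $u\in V_i$ with $x^*+u\in D$.

Let $x$ be near $x^*$, and let $a\in A$ and $b\in B$ be small. Then $h=\Delta_aF(x+u)$ lies in $[-\eta,\eta]$, so some $t$ satisfies $x+tv^i\in O$ and $\Delta_{tv^i}F(x)=h$. Since $D$ is a cell, it contains $x+u+tv^i$ and $x+b+u+tv^i$. By \eqref{eq:rule2}, $\Delta_{tv^i}F(x+u)=h=\Delta_aF(x+u)$. Using \eqref{eq:rule1}, \eqref{eq:rule2} and \eqref{eq:scale} in turn,
\[
\Delta_aF(x+u+b)=\Delta_{tv^i}F(x+u+b)=\Delta_{tv^i}F(x+b)=e^{\ell(b)}h .
\]
This is \eqref{eq:scale} at $x+u$. So $x^*+u\in Z$, by Lemma~\ref{lem:calculus}(c).

Now fix $a\in A$ and $b\in B$, and let $T=\partial_a\partial_bF-\ell(b)\partial_aF$. Because $F$ is additive, $T$ has the form $\sum_jT_j(P_jx)$. We have shown that $T$ vanishes near each point of $(x^*+V_i)\cap D$, a set that projects onto $D_i$. By Lemma~\ref{lem:calculus}(b), $T_i$ is locally constant, hence constant, on $D_i$. This is true for every $i$, so $T$ is constant on $D$. The constant is zero because $D$ meets $Z$. Thus $D\subseteq Z$.
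\end{proof}

We return to the setting of Theorem~\ref{thm:main}. The next lemma deals with utilities that are locally flat in some direction of $A$.

\begin{lemma}\label{lem:flat}
Suppose that $A$ is separable from $B$, and that some nonzero $v\in A$ is not active. Then \eqref{eq:pde} holds on $X$ with $\ell=0$.
\end{lemma}

\begin{proof}
Let $J=\{i:v_i\neq0\}$, and let $Y$ be the set of points of $X$ near which $\partial_vF=0$. By hypothesis, there is some $x\in Y$. Shifts in $B$ preserve indifferences along $v$, so $(Y+B)\cap X=Y$. By Lemma~\ref{lem:calculus}(b), a point $z$ lies in $Y$ if and only if $f_i$ is affine near $z_i$ for each $i\in J$, and $\sum_{i\in J}v_if_i'(z_i)=0$.

For $i\in J$, let $I_i\subseteq X_i$ be the largest open interval around $x_i$ on which $f_i$ is affine. Every $z\in X$ with $z_i\in I_i$ for all $i\in J$ lies in $Y$. We claim that $I_i=X_i$ if $i\in J$ and $B$ moves $i$. Otherwise $I_i$ has an endpoint $s\in X_i$. Let $x'$ be obtained from $x$ by changing its $i$th coordinate to $s$. There is a small $b\in B$ with $s+b_i\in I_i$, and then $x'+b\in Y$. So $x'\in Y$, and $f_i$ is affine near $s$. This contradicts the choice of $I_i$.

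Thus, for each $i\in J$, either $f_i$ is affine or $B$ does not move $i$. It follows that, for $a\in A$ and $b\in B$,
\begin{equation}\label{eq:flat}
\Delta_{tv}F(z+b)=\Delta_{tv}F(z)\qquad\text{and}\qquad\partial_a\partial_bF=\sum_{i\notin J}a_ib_if_i''.
\end{equation}

By essentiality, $X$ contains a compact segment, parallel to $v$, with a point $x^0$ whose utility is strictly between the utilities of the endpoints. The same is true of any $x^1\in X$ that agrees with $x^0$ on $J$, for the translated segment. So for $z$ near $x^1$ and small $a\in A$, the intermediate value theorem gives $t$ with $\Delta_aF(z)=\Delta_{tv}F(z)$, and with $z+tv$ close to that segment. For small $b\in B$, \eqref{eq:rule1} and \eqref{eq:flat} give
\[
\Delta_aF(z+b)=\Delta_{tv}F(z+b)=\Delta_{tv}F(z)=\Delta_aF(z).
\]
Hence $\partial_a\partial_bF=0$ near every such $x^1$. By \eqref{eq:flat}, $\partial_a\partial_bF$ does not depend on the coordinates in $J$, so it vanishes on $X$.
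\end{proof}

\begin{lemma}\label{lem:ode}
Suppose that \eqref{eq:pde} holds on $X$, with $A$ of any dimension. If $\ell=0$, then case~\ref{it:quad} of Theorem~\ref{thm:main} holds. Otherwise case~\ref{it:exp} holds.
\end{lemma}

\begin{proof}
Equation \eqref{eq:pde} reads
\begin{equation}\label{eq:ode}
\sum_ia_i\,[\,b_if_i''(x_i)-\ell(b)f_i'(x_i)\,]=0 .
\end{equation}
Suppose that $A$ moves $i$. By Lemma~\ref{lem:calculus}(b), $b_if_i''-\ell(b)f_i'$ is constant on $X_i$ for every $b\in B$.

If $\ell=0$ and $B$ also moves $i$, then $f_i''$ is a constant $2c_i$. Equation \eqref{eq:ode} becomes $\sum_ic_ia_ib_i=0$.

If $\ell\neq0$, choose $b^*$ with $\ell(b^*)=1$, and write $b_i^*f_i''-f_i'=-k_i$. Then \eqref{eq:ode} gives $\sum_ik_ia_i=0$. If $b_i^*=0$, we have $f_i(t)=k_it$. Otherwise $f_i(t)=c_ie^{\lambda_it}+k_it$, with $\lambda_i=1/b_i^*$. In that case, for any $b\in B$,
\[
b_if_i''(t)-\ell(b)f_i'(t)=c_i\lambda_i\,(\lambda_ib_i-\ell(b))\,e^{\lambda_it}-\ell(b)k_i .
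\]
This is constant in $t$ only if $c_i=0$ or $\lambda_ib_i=\ell(b)$.
\end{proof}

To finish, let $A$ be separable from $B$, with $\dim A\geq2$. If some nonzero vector of $A$ is not active, Lemma~\ref{lem:flat} gives \eqref{eq:pde}. Otherwise, choose for each $i$ a nonzero $v^i\in A$ whose $i$th coordinate is zero. Proposition~\ref{prop:key}, with $V_i=\spn\{e_i\}$, gives \eqref{eq:pde}. In both cases the theorem follows from Lemma~\ref{lem:ode}.

\section{Proof of Theorem~\ref{thm:frames} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
If $F$ is additive in a frame, then $\succeq$ is clearly separable in it. Conversely, suppose that $\succeq$ is separable in $d_1,\dots,d_n$. For each $j$, the hyperplane $A_j=\spn\{d_k:k\neq j\}$ is separable from $\spn\{d_j\}$, and has dimension at least two. So \eqref{eq:pde} holds for this pair, and there is a number $\alpha_j$ with
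\[
\partial_{d_k}\partial_{d_j}F=\alpha_j\,\partial_{d_k}F\qquad\text{for all }k\neq j.
\]
The left side is symmetric in $j$ and $k$. Hence $\partial_vF=0$ for $v=\alpha_jd_k-\alpha_kd_j$. By essentiality $v=0$, so every $\alpha_j$ is zero. By Lemma~\ref{lem:calculus}(a), $F$ is additive in the frame.

If $x_i$ is not shared, then two distinct vectors $d_j$ and $d_k$ have a nonzero $i$th coordinate. So issue $i$ is moved by both $A_j$ and $\spn\{d_j\}$. By Lemma~\ref{lem:ode}, with $\ell=0$, $f_i$ is a polynomial of degree at most two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Orthogonal independence in the directions $e_1,\dots,e_n$ implies separability, by shifting one coordinate at a time. Apply Theorem~\ref{thm:main} to $A=p^\perp$ and $B=\spn\{p\}$. Both move every issue. In case~\ref{it:quad}, the vector $(c_ip_i)_i$ is orthogonal to $p^\perp$, so the $c_i$ have a common value $c$. Then $F(x)=c\norm{x}^2+k\cdot x$, and $c\neq0$ by essentiality. Completing the square gives the result. The same reasoning applies to $q$.

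It remains to rule out that case~\ref{it:exp} holds for both $p$ and $q$. In that case $f_i$ determines $k_i$, and also $\lambda_i$ if $f_i$ is not affine. The vector $k$ is a multiple of both $p$ and $q$, so $k=0$. No $f_i$ is constant, so none is affine. Then $\lambda_ip_i$ and $\lambda_iq_i$ are nonzero and independent of $i$. This makes $p$ and $q$ proportional, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
Since $X=\R^n$, any frame can be taken as the standard one. If $\succeq$ is separable in two frames that share no issue, Theorem~\ref{thm:frames} shows that every $f_i$ has degree at most two.

Conversely, suppose that $S(x,x)+k\cdot x$ represents $\succeq$. The preference is separable in every $S$-orthogonal basis. Take one as the standard basis, so that $S(x,x)=\sum_ic_ix_i^2$. By essentiality at most one $c_i$ is zero, so at least two are not. Choose $d_1$ with no zero coordinates and $S(d_1,d_1)\neq0$. The hyperplane $H=\{d:S(d_1,d)=0\}$ is not a coordinate hyperplane, and $S$ has rank at least one on $H$. So there is $d_2\in H$ with no zero coordinates and $S(d_2,d_2)\neq0$. Complete $d_1,d_2$ to an $S$-orthogonal basis. Each $x_i$ is nonzero at both $d_1$ and $d_2$, so no issue is shared.

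Any two quadratic representations are additive in some frames. By Theorem~\ref{thm:frames} they are additive in a common frame, and by Debreu's theorem they are positive affine transformations of each other. For the last claim, use coordinates in which $S$ is diagonal. Case~\ref{it:quad} of Theorem~\ref{thm:main} says that $S(a,b)=0$. Case~\ref{it:exp} would make at least two of the $f_i$ affine, contrary to essentiality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:identification}]
If some $f_i$ is affine, $F$ remains additive when the issue $x_i$ is replaced by $x_i+x_j$, for $j\neq i$. If $f_i$ and $f_j$ are both of degree two, the form $c_ix_i^2+c_jx_j^2$ is diagonal in infinitely many essentially different bases of the plane. So the conditions are necessary.

Conversely, label the issues so that none of $f_1,\dots,f_{n-1}$ is a polynomial of degree at most two, and suppose that $f_n$ is not affine. Let $\succeq$ be separable in a frame. By Theorem~\ref{thm:frames}, after reordering and rescaling, $y_j=x_j$ for $j<n$ and $y_n=x_n+\sum_{j<n}\kappa_jx_j$. Then $d_n=e_n$ and $d_j=e_j-\kappa_je_n$. Since $F$ is additive in this frame, $0=\partial_{d_j}\partial_{d_n}F=-\kappa_jf_n''$. So every $\kappa_j$ is zero.
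\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:proofblocks}

By Debreu's theorem, each separating decomposition has a continuous additive representation, unique up to positive affine transformations. The first statement therefore follows from the next lemma.

\begin{lemma}
Let $F$ and $G$ be continuous representations that are additive over the separating decompositions $(V_i)$ and $(W_j)$, respectively. Then $F$ is a positive affine transformation of $G$.
\end{lemma}

\begin{proof}
Merge blocks so that each decomposition has three, and list them in order of decreasing dimension. Both $\dim V_1+\dim V_2$ and $\dim W_1+\dim W_2$ are less than $n$. So either $\dim V_1+\dim W_2<n$ or $\dim W_1+\dim V_2<n$. The conclusion is symmetric in $F$ and $G$, so assume the first inequality.

For $j=2,3$, let $A_j$ be the sum of the two $W$-blocks other than $W_j$. Then $\dim A_j>\dim V_i$ for every $i$, so $A_j$ contains a nonzero vector in the kernel of $P_i$. By local essentiality this vector is active. Proposition~\ref{prop:key} shows that $F$ satisfies \eqref{eq:pde} for the pair $(A_j,W_j)$, with some linear function $\ell_j$.

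For nonzero $u\in W_2$ and $w\in W_3$, we obtain
\[
\ell_3(w)\,\partial_uF=\partial_u\partial_wF=\ell_2(u)\,\partial_wF .
\]
So $F$ is constant in the direction $\ell_3(w)u-\ell_2(u)w$, and this vector must be zero. Hence $\ell_2=\ell_3=0$. By Lemma~\ref{lem:calculus}(a), $F$ is additive over $W_1\oplus W_2\oplus W_3$. So is $G$, and the uniqueness part of Debreu's theorem applies.
\end{proof}

For the second statement, let $\mathcal P$ be the set of all the projections $P_i$, over all separating decompositions. For $P\in\mathcal P$, additivity gives
\begin{equation}\label{eq:move}
\partial_{Pu}\partial_wF=\partial_{Pu}\partial_{Pw}F=\partial_u\partial_{Pw}F .
\end{equation}
Put $T(u,v,w)=\partial_u\partial_v\partial_wF$. A vector $u$ lies in $Q$ if and only if $\partial_uF$ is affine, that is, if and only if $T(u,\cdot,\cdot)=0$. By \eqref{eq:move}, a member of $\mathcal P$ can be moved from any argument of $T$ to any other. It follows that $PQ\subseteq Q$ and that, for $P,R\in\mathcal P$,
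\begin{align*}
T(PRu,v,w)&=T(Ru,Pv,w)=T(u,Pv,Rw)\\
&=T(Pu,v,Rw)=T(RPu,v,w).
\end{align*}
Thus $PR-RP$ takes values in $Q$, and the members of $\mathcal P$ induce commuting projections on $\R^n/Q$. Commuting projections are simultaneously diagonalizable. Let $E_1,\dots,E_r$ be their joint eigenspaces. The image of a block is the range of an induced projection, so it is a sum of some of the $E_s$.

For the third statement, let $Q=\{0\}$, and take $u\in E_s$ and $w\in E_{s'}$ with $s\neq s'$. Some $P\in\mathcal P$ is the identity on one of these spaces and zero on the other. By \eqref{eq:move}, $\partial_u\partial_wF=0$. So $F$ is additive over $E_1\oplus\cdots\oplus E_r$, by Lemma~\ref{lem:calculus}(a). This decomposition refines every separating decomposition. In particular $r\geq3$, and it is itself separating.

\section{Proof of Proposition~\ref{prop:lines}}

We have already seen that each of the two conditions makes $A$ separable from $B$. Conversely, suppose that $A$ is separable from $B$, and let $\varphi(s)=F(sv)$. Every line parallel to $v$ is a translate of $A$ by a vector in $B$. So if $\varphi$ is injective, and hence strictly monotone, then $v$ is monotone.

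Otherwise $\varphi$ has a weak local maximum or minimum, at some $s_0$. For every small $t>0$, the function $\varphi(s+t)-\varphi(s)$ then has a zero $s\in[s_0-t,s_0]$. By the separability of $A$ from $B$, the function
\[
\Delta_{tv}F(x)=\sum_ig_i(x_i),\qquad g_i(x_i)=f_i(x_i+tv_i)-f_i(x_i),
\]
vanishes on the hyperplane $sv+B$.

We claim that each $g_i$ is affine. Choose two indices $j\neq k$, both different from $i$, with $p_j\neq0$ and $p_k\neq0$. Given $h\in\R$, take $b\in B\cap\spn\{e_i,e_j\}$ and $b'\in B\cap\spn\{e_i,e_k\}$ with $b_i=b'_i=h$. Applying $\Delta_b\Delta_{b'}$ to the sum, at a point of the hyperplane, leaves only
\[
g_i(x_i+2h)-2g_i(x_i+h)+g_i(x_i)=0 .
\]
Both $h$ and $x_i$ are arbitrary, and $g_i$ is continuous, so $g_i$ is affine.

Thus $\Delta_{tv}F$ is an affine function that vanishes on a translate of $B$. Hence $\partial_b\Delta_{tv}F=0$ for all $b\in B$. Dividing by $t$ and letting $t\to0$ gives \eqref{eq:pde} with $\ell=0$. By Lemma~\ref{lem:ode}, case~\ref{it:quad} holds.

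\begin{thebibliography}{99}

\bibitem[Bosmans and Cowell(2010)]{BC}
Bosmans, K., and F. Cowell (2010): ``The class of absolute decomposable inequality measures,'' \emph{Economics Letters}, 109, 154--156.

\bibitem[Chambers and Echenique(2019)]{CE}
Chambers, C. P., and F. Echenique (2019): ``Spherical preferences,'' arXiv:1905.02917.

\bibitem[Comon(1994)]{comon}
Comon, P. (1994): ``Independent component analysis, a new concept?'' \emph{Signal Processing}, 36, 287--314.

\bibitem[Darmois(1953)]{darmois}
Darmois, G. (1953): ``Analyse g\'en\'erale des liaisons stochastiques,'' \emph{Revue de l'Institut International de Statistique}, 21, 2--8.

\bibitem[Davis et~al.(1970)]{DHO}
Davis, O. A., M. J. Hinich, and P. C. Ordeshook (1970): ``An expository development of a mathematical model of the electoral process,'' \emph{American Political Science Review}, 64, 426--448.

\bibitem[Debreu(1960)]{debreu}
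Debreu, G. (1960): ``Topological methods in cardinal utility theory,'' in \emph{Mathematical Methods in the Social Sciences, 1959}, ed. by K. J. Arrow, S. Karlin, and P. Suppes, Stanford University Press, 16--26.

\bibitem[Gershkov et~al.(2020)]{GMS}
Gershkov, A., B. Moldovanu, and X. Shi (2020): ``Monotonic norms and orthogonal issues in multidimensional voting,'' \emph{Journal of Economic Theory}, 189, 105103.

\bibitem[Gorman(1968)]{gorman}
Gorman, W. M. (1968): ``The structure of utility functions,'' \emph{Review of Economic Studies}, 35, 367--390.

\bibitem[Gutch and Theis(2012)]{GT}
Gutch, H. W., and F. J. Theis (2012): ``Uniqueness of linear factorizations into independent subspaces,'' \emph{Journal of Multivariate Analysis}, 112, 48--62.

\bibitem[Harrison(1975)]{harrison}
Harrison, D. K. (1975): ``A Grothendieck ring of higher degree forms,'' \emph{Journal of Algebra}, 35, 123--138.

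\bibitem[Kolm(1976)]{kolm}
Kolm, S.-C. (1976): ``Unequal inequalities. I,'' \emph{Journal of Economic Theory}, 12, 416--442.

\bibitem[Lancaster(1966)]{lancaster}
Lancaster, K. J. (1966): ``A new approach to consumer theory,'' \emph{Journal of Political Economy}, 74, 132--157.

\bibitem[Leontief(1947)]{leontief}
Leontief, W. (1947): ``Introduction to a theory of the internal structure of functional relationships,'' \emph{Econometrica}, 15, 361--373.

\bibitem[Skitovich(1953)]{skitovich}
Skitovich, V. P. (1953): ``On a property of the normal distribution,'' \emph{Doklady Akademii Nauk SSSR}, 89, 217--219.

\bibitem[Yuan(2011)]{yuan}
Yuan, M. (2011): ``On the identifiability of additive index models,'' \emph{Statistica Sinica}, 21, 1901--1911.

\end{thebibliography}

\end{document}
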